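\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\fX}{\mathfrak X}\newcommand{\fq}{\mathfrak q}
\newcommand{\Bt}{\mathbf t}\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\sqf}{sqf}\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The density of rational points on $\bP^n$ with stacky hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the stacky Batyrev--Manin conjecture over $\bQ$, for the height attached to the tangent bundle, on $\bP^n$ with $n+1+r$ stacky hyperplanes in general position, at least $4r$ of which are half hyperplanes. We obtain an asymptotic formula with an explicit constant, together with equidistribution. The result holds for arbitrary multiplicities once $n$ is large in terms of $r$ and the largest multiplicity.
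\end{abstract}
\maketitle

\section{Introduction}

Ellenberg, Satriano and Zureick-Brown \cite{ESZB} attach a height to every vector bundle on an algebraic stack, and predict the growth exponent of the number of points of bounded height. Their conjecture contains weak forms of the conjectures of Batyrev--Manin and of Malle. Darda and Yasuda \cite{DY} have refined it to an asymptotic formula, expected to hold after a thin set is removed.

Much of the evidence comes from stacks with a large group of symmetries or a convenient parametrization: see \cite{DYtoric} for toric stacks, \cite{DH} for modular curves and \cite{Yin} for $\operatorname{Sym}^2\bP^1$. The line with three half points is a test case of a different kind. Nasserden and Xiao \cite{NX,NX2}, and independently Le Boudec (compare \cite{LB}), showed that the number of coprime pairs $(a,b)$ with
\begin{equation}\label{three}
\sqf(a)\sqf(b)\sqf(a+b)\max\{|a|,|b|\}\le T^2
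\end{equation}
has order of magnitude $T(\log T)^3$. Here $\sqf$ denotes the positive square-free part. In this article we treat the corresponding stacks in every dimension $n\ge2$. As in \cite{NX}, we describe them by data on the coarse space.

\begin{definition}
Let $r\ge1$ and $s=n+1+r$. Let $\ell_1,\dots,\ell_s$ be integral linear forms in $\Bt=(t_0,\dots,t_n)$, any $n+1$ of which are linearly independent, and let $m_1,\dots,m_s\ge2$ be integers. We write
\[\fX=\fX(\bP^n_\bQ;\ell_1,m_1;\dots;\ell_s,m_s)\]
for the stack obtained from $\bP^n$ by taking an $m_i$-th root of each hyperplane $\ell_i=0$. When $m_i=2$ we speak of a \emph{half hyperplane}.
\end{definition}

Since $s>n+1$, these stacks are not toric. Put
\[\chi=\sum_{i=1}^s\frac1{m_i}-r,\qquad b=\sum_{i=1}^s(m_i-1).\]
The anticanonical class has degree $\chi$, so $\fX$ is Fano when $\chi>0$. For $k\ne0$ let $\phi_m(k)$ be the least positive integer such that $|k|\phi_m(k)$ is an $m$-th power. The height attached to the tangent bundle is
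\begin{equation}\label{height}
H(\Bt)=\|\Bt\|^{\chi}\prod_{i=1}^s\phi_{m_i}(\ell_i(\Bt))^{1/m_i},
\end{equation}
where $\Bt\in\bZ^{n+1}$ is primitive and $\|\cdot\|$ is the maximum norm. For three half points, $H^2$ is the left side of \eqref{three}. We put
\[N(T)=\#\{\Bt\in\bP^n(\bQ):\ell_1(\Bt)\cdots\ell_s(\Bt)\ne0,\ H(\Bt)\le T\}.\]

\begin{theorem}\label{MT}
Suppose that at least $4r$ of the $m_i$ are equal to $2$, the others being arbitrary. Then
\[N(T)\sim c\,T(\log T)^b\qquad(T\to\infty),\]
where $c>0$ is given by \eqref{const}.
\end{theorem}

Both exponents are those predicted in \cite[Conjecture 5.6]{DY}. The theorem covers $\bP^n$ with $n+2$ half hyperplanes for every $n\ge2$. For example, the number of primitive triples $(a_1,a_2,a_3)$ with $a_1a_2a_3(a_1+a_2+a_3)\neq0$ and
\[\sqf(a_1)\sqf(a_2)\sqf(a_3)\sqf(a_1+a_2+a_3)\max|a_i|^2\le T^2\]
is asymptotic to a constant times $T(\log T)^4$.

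Theorem \ref{MT} is a special case of the following statement, which needs no half hyperplanes.

\begin{theorem}\label{MT2}
There are effectively computable even integers $P(m)\ge2m$, with $P(2)=4$, such that $N(T)\sim cT(\log T)^b$ whenever
\begin{equation}\label{hyp}
\sum_{i=1}^s\frac1{P(m_i)}\ge r.
\end{equation}
Moreover, let $\Omega_\infty\subset\bP^n(\bR)$ have boundary of measure zero, and let $\Omega_p\subset\bP^n(\bQ_p)$ be open and closed for each of finitely many primes $p$. The points lying in all the $\Omega_v$ satisfy the same asymptotic formula, with the integrals $\sigma_v$ in \eqref{const} restricted to the cones over the $\Omega_v$.
\end{theorem}

\begin{corollary}\label{thin}
Under \eqref{hyp}, every thin subset of $\bP^n(\bQ)$ contributes $o(T(\log T)^b)$ to $N(T)$.
\end{corollary}

Campana points for $n+2$ hyperplanes have been counted with the circle method by Van Valckenborgh \cite{VV}, Browning and Yamagishi \cite{BY} and Shute \cite{Shute}. In those problems the main term is a convergent sum over diagonal equations, so that equations with small coefficients dominate. For $N(T)$, coefficients of every size contribute to the main term. In addition, when all $m_i=2$ and $s=4r$, the equations are systems of $r$ quadrics in $4r$ variables, and square-root cancellation in each quadratic Weyl sum does not suffice.

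The work closest to ours is that of Browning and Heath-Brown \cite{BHB} on the hypersurface $x_1y_1^2+\dots+x_4y_4^2=0$. Like them, and like \cite{LB,NX}, we separate a quadratic case from a linear case. Our main analytic result, Proposition \ref{mean}, is a fourth moment estimate on minor arcs for the sum of $e(\theta xy^2)$. In its proof the two cases overlap, and its form allows us to treat any number of equations.

We do not reach the whole Fano range, which for half hyperplanes is $s>2r$, and we say nothing new about curves. The appendix records one obstacle in dimension one.

\subsection{Organization of the paper}
Section \ref{sec:heights} discusses the height and the constant $c$. Section \ref{sec:mean} contains the mean value estimates and can be read on its own. Theorem \ref{MT2} and Corollary \ref{thin} are proved in Section \ref{sec:count}.

\subsection*{Notation}
We write $e(\theta)=e^{2\pi i\theta}$ and $\widehat g(\theta)=\sum_kg(k)e(k\theta)$. For real $\theta$, the distance to the nearest integer is $\|\theta\|$. Integrals with no stated domain are over $\bR/\bZ$. The letters $\delta,\kappa$ denote positive absolute constants, which may be decreased from line to line. Implied constants may depend on $\fX$ and $\ep$.

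\section{Heights on $\bP^n$ with stacky hyperplanes}\label{sec:heights}

\subsection{Comparison with the conjectures}
This subsection is not used in the proofs. Let $p$ be a prime of good reduction and put $v_i=v_p(\ell_i(\Bt))$. The inertia at $p$ acts on the tangent space with weights $\{v_i/m_i\}$, one for each hyperplane through the reduction of $\Bt$. The local correction of \cite{ESZB} to the stable height $\|\Bt\|^\chi$ is therefore $\prod_ip^{\{-v_i/m_i\}}$. This gives \eqref{height} up to a bounded factor; compare \cite{NX2} for curves.

In the language of \cite{DY}, we use the anticanonical bundle with the raising function $\sum_i\{-v_i/m_i\}$. Adding the age $\sum_i\{v_i/m_i\}$ gives the number of $i$ with $m_i\nmid v_i$. Exactly $b$ twisted sectors have this number equal to $1$. As the Picard rank is $1$, the predicted order is $T(\log T)^b$.

\subsection{Local densities}
Every integer $k\ne0$ has a unique factorization
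\begin{equation}\label{fact}
|k|=z_1z_2^2\cdots z_m^m,\qquad z_1\cdots z_{m-1}\text{ square-free},
\end{equation}
in positive integers, and then $\phi_m(k)^{1/m}=\prod_{j<m}z_j^{1-j/m}$.

Let $\mathcal P\subset\bR^b$ be the polytope of all $(u_{ij})$, with $1\le i\le s$ and $1\le j<m_i$, such that
\begin{equation}\label{polytope}
u_{ij}\ge0,\qquad \chi\sum_{j}ju_{hj}+\sum_{i,j}\Big(1-\frac j{m_i}\Big)u_{ij}\le1\quad(1\le h\le s).
\end{equation}
It is bounded and has positive volume. For $u\in\bZ_p$ of valuation $v$ put $E_m(u)=p^{v-\lceil v/m\rceil}$. Define
\[\sigma_\infty=\int_{\|\Bt\|\le1}\prod_i\frac{|\ell_i(\Bt)|^{1/m_i-1}}{m_i}\,d\Bt,\qquad
\sigma_p=\int_{\bZ_p^{n+1}\setminus p\bZ_p^{n+1}}\prod_iE_{m_i}(\ell_i(\Bt))\,d\Bt.\]
The first integral converges, because the hyperplanes are in general position and the integrand is homogeneous of degree $\chi-n-1$ with $\chi>0$. Our constant is
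\begin{equation}\label{const}
c=\frac12\vol(\mathcal P)\,\sigma_\infty\prod_p\Big(1-\frac1p\Big)^b\sigma_p.
\end{equation}

Let $\mu_m$ be the image of Haar measure on $\bZ_p^m$ under $\mathbf z\mapsto\prod z_j^j$. Let $\mu_m^\flat$ be the image of its restriction to the set $p^2\nmid z_1\cdots z_{m-1}$. Both measures are invariant under units. The set of valuation $v$ has $\mu_m^\flat$-measure $(1-1/p)^mp^{-\lceil v/m\rceil}$, so $\mu^\flat_m$ has density $(1-1/p)^{m-1}E_m$.

\begin{lemma}\label{local}
Assume \eqref{hyp}. For each $i$ let $\nu_i$ be $\mu_{m_i}$ or $\mu_{m_i}^\flat$, and put $D_{i,k}(u)=p^k\nu_i(u+p^k\bZ_p)$. The function $\prod_iE_{m_i}\circ\ell_i$ is integrable on $\bZ_p^{n+1}$. Uniformly for $k\ge1$ we have $D_{i,k}\ll E_{m_i}$ and
\[\int\prod_iD_{i,k}(\ell_i(\Bt))\,d\Bt=1+O(p^{-2}),\]
whether the integral is over $\bZ_p^{n+1}$ or over its primitive vectors. In particular the product in \eqref{const} converges to a positive number.
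\end{lemma}

\begin{proof}
Sum over the valuations $a_j$ of $z_j$ for $j<m$, and put $S=\sum_{j<m}ja_j$. This gives
\[\mu_m(p^v\bZ_p)\le p^{-\lceil v/m\rceil}\sum_{\mathbf a}p^{\lceil S/m\rceil-\sum a_j}\ll p^{-\lceil v/m\rceil},\]
since the exponent in the sum is at most $\min\{0,1-m^{-1}\sum a_j\}$. Invariance under units now yields $D_{i,k}\ll E_{m_i}$.

At a primitive vector at most $n$ of the forms have valuation above a constant $c_p$, where $c_p=0$ for almost all $p$. These forms may be taken as coordinates. Also $\int_{\bZ_p}E_m(p^au)\,du\ll E_m(p^a)$. Hence the integral of $\prod E_{m_i}\circ\ell_i$ over the vectors exactly divisible by $p^a$ is
\[\ll p^{-a(n+1)}\prod_iE_{m_i}(p^a)=p^{ar-\sum\lceil a/m_i\rceil}.\]
The exponent is $-(n+1)$ when $a=1$. It is always at most $-a$, because \eqref{hyp} implies $\sum1/m_i\ge2r$. This proves integrability, and shows that imprimitive vectors contribute $O(p^{-2})$.

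Now let $p$ be large, and sort primitive vectors by the forms that vanish modulo $p$. Those with no such form contribute $1-(s+b)/p+O(p^{-2})$. Those where only $\ell_i$ vanishes contribute $(1+O(1/p))\nu_i(p\bZ_p)=m_i/p+O(p^{-2})$. The rest contribute $O(p^{-2})$. Since $\sum m_i=s+b$, the total is $1+O(p^{-2})$. The last assertion follows by taking $\nu_i=\mu^\flat_{m_i}$ and letting $k\to\infty$.
\end{proof}

\section{Mean values of monomial exponential sums}\label{sec:mean}

For $M\ge1/2$ put
\[\fq=\fq_M(\theta)=\min_{q\ge1}\big(q+M\|q\theta\|\big).\]
Dirichlet's theorem gives $1\le\fq\ll M^{1/2}$. The set where $\fq\le R$ has measure $O(R^2/M)$.

Let $X\ge1/2$, $Y\ge1$ and $M=XY^2$. Let $\A$ be the set of multiples of some positive integer in a subinterval of $(X,2X]$, and put
\[f(\theta)=\sum_{x\in\A}\sum_{y\ge1}e^{-\pi xy^2/M}e(\theta xy^2).\]

\begin{proposition}\label{mean}
We have
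\begin{equation}\label{mean1}
\int|f|^4\ll X^3Y^2\big(1+X^{-\delta}\log(2+M)\big).
\end{equation}
If $\gamma>0$ is fixed, $X,Y\ge M^\gamma$ and $R\ge1$, then as $M\to\infty$,
\begin{equation}\label{mean2}
\int_{\fq>R}|f|^4\ll X^3Y^2\big(R^{-\delta}+o(1)\big).
\end{equation}
\end{proposition}

We need two known estimates. The first is \cite[Lemma 4]{HB}. It is stated there for odd square-free variables in dyadic ranges, and the form below follows on extracting square factors and powers of $2$.

\begin{lemma}[Double oscillation]\label{double}
For $U,V\ge1$ and $|\alpha_u|,|\beta_v|\le1$,
\[\sum_{\substack{u\le U\\ u\text{ odd}}}\sum_{v\le V}\alpha_u\beta_v\Big(\frac vu\Big)\ll UV\min\{U,V\}^{-1/32}.\]
\end{lemma}

The second is the estimate which underlies the count of \eqref{three}. We quote it from \cite[Lemmas 2.4 and 2.5]{BHB}.

\begin{lemma}\label{ternary}
Let $U,V\ge1$. In non-zero integers with $|x_i|\le U$ and $|y_i|\le V$, the equation $x_1y_1^2=x_2y_2^2$ has $O(UV)$ solutions, and the equation $x_1y_1^2+x_2y_2^2+x_3y_3^2=0$ has $O(U^2V^{1+\ep})$ solutions.
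\end{lemma}

\subsection{The quadratic case}
Here we apply Poisson summation in $y$. The two lemmas of this subsection hold for all $X$ and $Y$.

Choose $q$ attaining the minimum in $\fq$, and write $\theta=a/q+\beta$ with $q|\beta|=\|q\theta\|$. Then
\begin{equation}\label{arcs}
(a,q)=1,\qquad q\ll M^{1/2},\qquad |\beta|\ll q^{-1}M^{-1/2}.
\end{equation}
Put $\zeta=\beta+i/(2M)$, so that $\fq=q(1+M|\beta|)\asymp Mq|\zeta|$. For $x\in(X,2X]$ write $d=(x,q)$, $x=dx'$ and $q=dk$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{y\in\bZ}e^{-\pi xy^2/M}e(\theta xy^2)
=\sum_{h\in\bZ}\frac{G(ax',h;k)}{k(-2ix\zeta)^{1/2}}\,e\Big(\frac{-h^2}{4k^2x\zeta}\Big),
\end{equation}
where $G(u,h;k)=\sum_{y\bmod k}e((uy^2+hy)/k)$.

We recall the evaluation of this Gauss sum for $u>0$ coprime to $k$. Let $\epsilon_j$ be $1$ or $i$ according as $j\equiv1$ or $3\pmod4$. Then
\begin{equation}\label{gauss}
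G(u,h;k)=\begin{cases}
\epsilon_k\sqrt k\,(\frac uk)\,e(-\overline{4u}h^2/k)&k\text{ odd},\\
2G(2u,h;k/2)&k\equiv2\ (4),\ h\text{ odd},\\
(1+i)\epsilon_u^{-1}\sqrt k\,(\frac ku)\,e(-\bar u(h/2)^2/k)&4\mid k,\ h\text{ even},
\end{cases}
\end{equation}
and $G(u,h;k)=0$ otherwise.

Summing \eqref{poisson} over $x\in\A$, we write
\[2f+\#\A=f_0+f_1,\]
where $f_0$ collects the terms with $h=0$ and $f_1$ collects the others.

\begin{lemma}\label{f0}
For $R\ge1/2$ we have
\[\int_{\fq>R}|f_0|^4\ll X^3Y^2\big(R^{-\delta}+X^{-\delta}\log(2+M)\big).\]
\end{lemma}

\begin{proof}
Let $k^\circ$ be the odd part of $k$. By \eqref{gauss},
\[f_0\ll\Big(\frac X{q|\zeta|}\Big)^{1/2}S(q),\qquad S(q)=\sum_{d\mid q,\ d\le2X}d^{-1/2}B_d(q/d),\]
where
\[B_d(k)=\frac dX\sum_{j\bmod8}\bigg|\sum_{\substack{dx'\in\A\\x'\equiv j\ (8)}}\Big(\frac X{dx'}\Big)^{1/2}\Big(\frac{x'}{k^\circ}\Big)\bigg|\ll1.\]
Let $Q\ge1$ and $D=\min\{Q,2X\}$. For $d\le D$, Lemma \ref{double} gives
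\[\sum_{k\le Q/d}B_d(k)\ll\frac Qd\Big(\frac dD\Big)^{1/32}\le QD^{-1/32}.\]
Let $\tau_*(q)$ count the divisors of $q$ up to $D$. Then
\[\sum_{q\le Q}\tau_*(q)^6\le Q\sum_{d_1,\dots,d_6\le D}[d_1,\dots,d_6]^{-1}\ll QD^\ep.\]
For $q\le Q$, H\"older's inequality gives $S(q)^4\le\tau_*(q)^3\sum_dd^{-2}B_d(q/d)^4$. Applying Cauchy's inequality for each $d$, we obtain $\sum_{q\le Q}S(q)^4\ll QD^{-1/65}$. Dyadic summation now yields, for $Q_0\gg1$,
\[\sum_{Q_0<q\ll M^{1/2}}\frac{S(q)^4}q\ll Q_0^{-1/65}+X^{-1/65}\log(2+M).\]

The arcs with denominator $q$ contribute $O(X^2q^{-1}S(q)^4\int_{\bR}|\zeta|^{-2}d\beta)$. This integral is $O(M)$, and its part with $1+M|\beta|>R^{1/2}$ is $O(MR^{-1/2})$. If $\fq>R$, then $q>R^{1/2}$ or $1+M|\beta|>R^{1/2}$. As $X^2M=X^3Y^2$, the lemma follows.
\end{proof}

Put $C=\fq/(dY)$. The term with index $h\ne0$ in \eqref{poisson} is the product of $G(ax',h;k)/\sqrt k$ and a factor independent of $a$. That factor is
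\begin{equation}\label{term}
\ll(Y/C)^{1/2}e^{-2\kappa h^2/C^2}\ll Y^{1/2}|h|^{-1/2}e^{-\kappa h^2/C^2}.
\end{equation}

\begin{lemma}\label{f1}
We have $\int|f_1|^4\ll X^{5/2+\ep}Y^2+X^{9/2+\ep}Y$.
\end{lemma}

\begin{proof}
Let $f_{1,d}$ be the part of $f_1$ with $(x,q)=d$. By positivity we may integrate its fourth power over all the arcs \eqref{arcs}. On these $C\ll X^{1/2}/d$, so \eqref{term} is $O(Y^{1/2}\omega(h))$, where
\[\omega(h)=|h|^{-1/2}e^{-\kappa h^2d^2/X}.\]

Fix the class of $a$ modulo $4$. By \eqref{gauss}, $G(ax',h;k)/\sqrt k$ is a product of three factors. The first has modulus one and is independent of $x'$ and $h$. The second is bounded and independent of $a$. The third is an additive character of $\bar a$, to the modulus $k$ or $k/2$. We discard the first factor, let $\bar a$ run over all residues, and expand the fourth power. Orthogonality leaves only those terms for which $k\mid2\Delta$, where
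\[\Delta=x_1'x_2'x_3'x_4'\Big(\frac{h_1^2}{x_1'}+\frac{h_2^2}{x_2'}-\frac{h_3^2}{x_3'}-\frac{h_4^2}{x_4'}\Big).\]
The sum over $a$ supplies a factor $O(q)$, and each arc has length $O(q^{-1}M^{-1/2})$. Therefore
\begin{equation}\label{dual}
\int|f_{1,d}|^4\ll\frac{Y^2}{M^{1/2}}\sum_{x_i'\le2X/d}\ \sum_{h_i\ne0}\ \prod_{i=1}^4\omega(h_i)\cdot\#\{k\ll M^{1/2}/d:k\mid2\Delta\}.
\end{equation}
When $\Delta\ne0$ we use the divisor bound. Since $\sum_h\omega(h)|h|^\ep\ll(X^{1/2}/d)^{1/2+\ep}$, these terms contribute $O(X^{9/2+\ep}Yd^{-6})$.

Now suppose that $\Delta=0$, and fix the $x'_i$. Let $g_i$ be the product of the primes which divide $x_i'$ and divide $x_1'x_2'x_3'x_4'$ exactly once. Reducing $\Delta$ modulo these primes shows that $g_i\mid h_i$. Given $h_1$ and $h_2$, only $O((X|h_1h_2|)^\ep)$ pairs give the same value of the definite form $x_2'h_1^2+x_1'h_2^2$. The same holds for $h_3$ and $h_4$. By Cauchy's inequality, the sum of $\prod\omega(h_i)$ over the solutions of $\Delta=0$ is thus
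\[\ll X^\ep\prod_{i=1}^4\Big(\sum_{h\neq 0,\ g_i\mid h}\omega(h)^2|h|^\ep\Big)^{1/2}\ll X^{3\ep}e^{-\kappa d^2/X}g^{-1/2},\qquad g=g_1g_2g_3g_4.\]
We have $x_1'x_2'x_3'x_4'=gw\le(2X/d)^4$ with $w$ square-full. The sum of $g^{-1/2}$ over such pairs $(g,w)$ is $O(X^{2+\ep}d^{-2})$, and each pair arises $O(X^\ep)$ times. So the terms with $\Delta=0$ contribute $O(X^{2+\ep}Y^2d^{-3}e^{-\kappa d^2/X})$ to \eqref{dual}.

Finally we sum over $d$ by Minkowski's inequality, using $\sum_dd^{-3/4}e^{-\kappa d^2/X}\ll X^{1/8}$.
\end{proof}

If $X\le Y^{3/5}$, then Lemma \ref{f1} gives $\int|f_1-\#\A|^4\ll X^{3-\delta}Y^2$. Together with Lemma \ref{f0}, this proves Proposition \ref{mean} in that range.

\subsection{The linear case}
Suppose now that $X\ge Y^{3/5}$. We combine a pointwise bound with a third moment.

\begin{lemma}\label{sup}
We have $f\ll M^\ep XY(\fq^{-1/2}+Y^{-1/2})$.
\end{lemma}

\begin{proof}
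Apply \eqref{poisson} and \eqref{term} with $(\theta,M,x)$ replaced by $(x\theta,M/x,1)$. This shows that the sum over $y$ is $O(Y\fq_{Y^2}(x\theta)^{-1/2})$. Note that $\fq_{Y^2}(x\theta)\ll Y$.

Let $1\le Q\ll Y$. Every $x\in\A$ with $\fq_{Y^2}(x\theta)\le Q$ divides a positive integer $u\le2QX$ with $\|u\theta\|\le Q/Y^2$. The lattice
\[\big\{\big(u/(QX),\ (u\theta-v)Y^2/Q\big):u,v\in\bZ\big\}\]
has determinant $Y^2/(Q^2X)$, and its first minimum is $\gg\min\{\fq/(QX),Y^2/Q\}$. It therefore has $O(QX/\fq+Q^2X/Y^2)$ non-zero points in a fixed disc. By the divisor bound, the number of such $x$ is
\[\ll M^\ep\min\{X,\ QX/\fq+Q^2X/Y^2\}.\]
Multiplying by $YQ^{-1/2}$ and summing over dyadic $Q$ completes the proof.
\end{proof}

\begin{lemma}\label{third}
We have $\int|f|^3\ll M^\ep(XY^2+X^2Y)$.
\end{lemma}

\begin{proof}
We may truncate the sum at $y\le YM^\ep$ with error $O(1)$. Let $d\le2X$ be the common difference of $\A$, and put $L=2X/d$. By partial summation the sum over $x$ is $O(\min\{L,\|d\theta y^2\|^{-1}\})$. Adding Fej\'er kernels of dyadic orders gives
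\[\min\{L,\|\alpha\|^{-1}\}\le\sum_{|h|\le L}c_he(h\alpha),\qquad0\le c_h\ll\log2L.\]
We use this majorant for one of the three factors $|f|$. Then $\int|f|^3$ is at most $O(M^\ep)$ times the number of solutions of
\[dh\,y_1^2+x_2y_2^2=x_3y_3^2,\qquad |dh|\le2X,\quad x_2,x_3\in\A,\quad1\le y_i\le YM^\ep.\]
Apply Lemma \ref{ternary}, separately for $h=0$ and for $h\ne0$.
\end{proof}

Suppose that $Y\ge M^\gamma$. Since $X\ge Y^{3/5}$, the last two lemmas give
\[\int_{\fq>Y^{19/20}}|f|^4\ll M^\ep XY^{21/40}(XY^2+X^2Y)\ll_\gamma X^3Y^{2-1/20}.\]
When $\fq\le Y^{19/20}$, \eqref{term} shows that $f=f_0/2+O(X)$. This set has measure $O(1/X)$, so the error contributes $O(X^3)$ to the fourth moment. Lemma \ref{f0} now gives \eqref{mean2}. Taking $\gamma=1/4$, it also gives \eqref{mean1} for $X\le Y^2$.

It remains to prove \eqref{mean1} for $X>Y^2$. Fix positive integers $y_1,\dots,y_4$ with greatest common divisor $g$. The solutions $\mathbf x$ of $x_1y_1^2+x_2y_2^2=x_3y_3^2+x_4y_4^2$ form a lattice of rank three. Its determinant is $\asymp|\mathbf y|^2/g^2$ and its successive minima are $O(|\mathbf y|^2)$. It therefore has $O((X+|\mathbf y|^2)^3g^2/|\mathbf y|^2)$ points of size $O(X)$. Writing $\mathbf y=g\mathbf y'$, we obtain
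\[\int|f|^4\ll X^3\sum_{g\ge1}\sum_{\mathbf y'}\frac{e^{-g^2|\mathbf y'|^2/Y^2}}{|\mathbf y'|^2}\ll X^3Y^2.\]
This completes the proof of Proposition \ref{mean}.

\subsection{Larger multiplicities}
For $m\ge3$ we make no attempt to keep $P(m)$ small.

\begin{proposition}\label{large}
For each $m\ge3$ there is an even integer $P=P(m)\ge2m$ with the following property. Let $Z_j\ge1$ and $M=\prod_{j\le m}Z_j^j$. Let $\A_j\subset[1,Z_j]$ be arithmetic progressions of common difference $q_0$, and put
\[F(\theta)=\sum_{z_j\in\A_j}e(\theta z_1z_2^2\cdots z_m^m).\]
Then $\int_{\fq>R}|F|^P\ll_{q_0}(Z_1\cdots Z_m)^P(MR)^{-1}$ for all $R\ge1/2$.
\end{proposition}

\begin{proof}
Let $0<\lambda<1/2$. We use two consequences of Weyl's method, see \cite[Lemmas 4.4 and 4.5]{GT}. The exponents $O(1)$ depend only on $k$.
\begin{enumerate}
\item[(W)] If the sum of $e(\theta z^k)$ over a progression of difference $q_0$ in $[1,Z]$ has modulus at least $\lambda Z$, then $\fq_{Z^k}(\theta)\ll_{q_0}\lambda^{-O(1)}$.
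\item[(V)] If $\xi\le\lambda/4$ and $\|\theta z^k\|\le\xi$ for at least $\lambda Z$ integers $z\in[1,Z]$, then $\|q\theta\|\ll\xi\lambda^{-O(1)}Z^{-k}$ for some $1\le q\ll\lambda^{-O(1)}$.
\end{enumerate}

We claim that $|F(\theta)|\ge\lambda\prod Z_j$ implies $\fq_M(\theta)\ll\lambda^{-C}$ for some $C=C(m)$. We use induction on $m$, the case $m=1$ being (W). Put $M'=M/Z_m^m$. For at least $\lambda Z_m/2$ values of $z_m$, the sum over the other variables has modulus at least $\frac\lambda2\prod_{j<m}Z_j$. By induction and the pigeonhole principle, there is a single $q\ll\lambda^{-O(1)}$ such that
\[\|q\theta z_m^m\|\ll\lambda^{-O(1)}/M'\]
for $\gg\lambda^{O(1)}Z_m$ values of $z_m$. Now (V) gives the claim, unless $M'\ll\lambda^{-O(1)}$. In that case fix $z_1,\dots,z_{m-1}$ so that the sum over $z_m$ has modulus at least $\lambda Z_m$. Apply (W) to $u\theta$, where $u=\prod_{j<m}z_j^j\le M'$. The claim follows again.

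Thus $F\ll\fq^{-1/C}\prod Z_j$. Taking $P\ge3C$ and summing over dyadic ranges of $\fq$ proves the proposition.
\end{proof}

\section{Counting rational points on $\fX$}\label{sec:count}

We assume \eqref{hyp} and write $P_i=P(m_i)$. Factor $|\ell_i(\Bt)|=\prod_jz_{ij}^j$ as in \eqref{fact}. We shall place the $b$ variables $z_{ij}$ with $j<m_i$ in small boxes, on which the second factor of \eqref{height} is nearly constant. We prove an upper bound for every box, and an asymptotic formula when all the variables are large.

Fix $0<\eta<\log2$. Implied constants may now depend on $\eta$, except in terms written $O(\eta)$. A \emph{box} is a set
\[\B=\prod_i\prod_{j<m_i}(Z_{ij},e^\eta Z_{ij}],\qquad Z_{ij}\in\{e^{k\eta}:k\ge-1\}.\]
Given $M>0$, define $Z_{im_i}$ by $\prod_{j\le m_i}Z_{ij}^j=M$. Let $N(\B,M)$ be the number of primitive $\Bt$ off the hyperplanes with $\|\Bt\|\le M$ and $(z_{ij})\in\B$, whose class lies in all the sets $\Omega_v$. From now on $\sigma_v$ denotes the correspondingly restricted integral. Put
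\[V(\B,M)=M^\chi\int_\B\prod_{i,j}z_{ij}^{-j/m_i}\,d\mathbf z\ \asymp\ M^{-r}\prod_i\prod_{j\le m_i}Z_{ij}.\]

\subsection{Upper bounds}
The first lemma is the familiar use of H\"older's inequality for systems of diagonal equations. Let $\tau=r/\sum P_i^{-1}$, so that $0<\tau\le1$.

\begin{lemma}\label{holder}
For summable functions $g_i$ on $\bZ$ and any $\boldsymbol\beta\in\bR^{n+1}$,
\[M^r\bigg|\sum_{\Bt\in\bZ^{n+1}}e(\boldsymbol\beta\cdot\Bt)\prod_ig_i(\ell_i(\Bt))\bigg|\le\prod_i\|g_i\|_1^{1-\tau}\Big(M\int|\widehat g_i|^{P_i}\Big)^{\tau/P_i}.\]
\end{lemma}

\begin{proof}
The form $\boldsymbol\beta\cdot\Bt$ is a real combination of the $\ell_i$, so the character can be absorbed into the $g_i$. Let $\Lambda\subset\bZ^s$ be the image of $(\ell_1,\dots,\ell_s)$, and let $\Lambda^\perp\subset(\bR/\bZ)^s$ be its annihilator. The sum equals the integral of $\prod\widehat g_i(\theta_i)$ against the Haar probability measure of $\Lambda^\perp$.

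If $J$ is a set of $r$ indices, then $\Lambda\cap\bZ^J=0$ by general position. Hence the projection $\Lambda^\perp\to(\bR/\bZ)^J$ is surjective and preserves Haar measure. Put $p_i=P_i/\tau$. The vector $(1/p_i)$ lies in $[0,1]^s$ and has sum $r$, so it is a convex combination $\sum\lambda_J\mathbf1_J$ of such sets. Thus
\[\prod_i|\widehat g_i|=\prod_J\Big(\prod_{i\in J}|\widehat g_i|^{p_i}\Big)^{\lambda_J},\]
and H\"older's inequality bounds the integral by $\prod\|\widehat g_i\|_{p_i}$. Finally $\|\widehat g_i\|_{p_i}\le\|g_i\|_1^{1-\tau}\|\widehat g_i\|_{P_i}^\tau$.
\end{proof}

\begin{lemma}\label{upper}
Let $d_{ij}$, for $j\le m_i$, be positive integers. Consider the pairs $(\Bt,\mathbf z)$ with
\[\|\Bt\|\le M,\qquad|\ell_i(\Bt)|=\prod_{j\le m_i}z_{ij}^j\ne0,\qquad(z_{ij})_{j<m_i}\in\B,\qquad d_{ij}\mid z_{ij},\]
subject to no square-free or primitivity condition. Their number is
\[\ll V(\B,M)\prod_{i,j}d_{ij}^{-1+j/P_i}\prod_{i:\,m_i=2}\big(1+(d_{i1}/Z_{i1})^\delta\log(2+M)\big)^{1/4}.\]
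\end{lemma}

\begin{proof}
After enlarging $M$ by a constant factor, we may replace $\|\Bt\|\le M$ by the conditions $z_{im_i}\le Z_{im_i}$. We may assume that $Z_{ij}/d_{ij}\ge1/2$ and $Z_{im_i}/d_{im_i}\ge1$, since otherwise there is nothing to count.

Let $g_i(k)$ be the number of permitted factorizations of $|k|$. Dividing $z_{ij}$ by $d_{ij}$ dilates the argument of $\widehat g_i$ by an integer, which preserves its moments. As $P_i$ is even, the $P_i$-th moment can only increase when non-negative weights are increased. So \eqref{mean1} and Proposition \ref{large} apply, with side lengths $\asymp Z_{ij}/d_{ij}$ and scale $\asymp M/\prod_jd_{ij}^j$. Insert the results into Lemma \ref{holder}.
\end{proof}

\subsection{The asymptotic formula in a box}

\begin{proposition}\label{box}
Fix $\gamma>0$. As $M\to\infty$, uniformly over boxes with $Z_{ij}\ge M^\gamma$ for all $i$ and all $j\le m_i$, we have
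\[N(\B,M)=\Big(\sigma_\infty\prod_p(1-1/p)^b\sigma_p+o(1)\Big)V(\B,M).\]
\end{proposition}

\begin{proof}
\emph{Large primes.} Let $D$ be a large constant exceeding the primes at which $\Omega_p$ is specified. We first discard the square-free and primitivity conditions at primes $p>D$. For the $d_{ij}\le p^2$ used below, the last product in Lemma \ref{upper} is $O_\gamma(p^\ep)$. Indeed it is bounded if $p\le M^{\gamma/4}$, and otherwise $\log M\ll_\gamma p^\ep$.

Recall that $P_i\ge2m_i$. The pairs with $p^2\mid\prod_{j<m_i}z_{ij}$ therefore number $O(p^{-1-1/m_i+\ep}V)$. If $p\mid\Bt$, then for every $i$ some $z_{ij}$ is divisible by $p$. Such pairs number $O(p^{-s/2+\ep}V)$, and $s\ge4$. Summing over $p>D$, we see that the error is $V$ times a quantity tending to zero as $D\to\infty$.

\emph{Weights.} Fix a large constant $C$. Put
\[A_i=M^{1/m_i}\prod_{j<m_i}\int_{Z_{ij}}^{e^\eta Z_{ij}}z^{-j/m_i}dz,\]
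so that $V=M^{-r}\prod A_i$. Put $w_i(u)=e^{-\pi|u|}$ if $m_i=2$, and $w_i=1$ otherwise. Let $g_i(k)$ be $A_i^{-1}w_i(k/M)$ times the number of factorizations $|k|=\prod z_j^j$ in positive integers such that
\[Z_{ij}<z_j\le e^\eta Z_{ij}\quad(j<m_i),\qquad p^2\nmid z_1\cdots z_{m_i-1}\quad(p\le D).\]
When $m_i\ge3$ we also require $z_{m_i}\le CZ_{im_i}$, which has no effect for $|k|\le CM$.

Clearly $\|g_i\|_1\ll1$. We also have
\begin{equation}\label{tight}
M\int|\widehat g_i|^{P_i}\ll_{D,\gamma}1,\qquad\lim_{R\to\infty}\limsup_{M\to\infty}M\int_{\fq>R}|\widehat g_i|^{P_i}=0.
\end{equation}
For $m_i=2$ this follows from Proposition \ref{mean} and M\"obius inversion over the primes up to $D$. For $m_i\ge3$ it follows from Proposition \ref{large} after splitting into residue classes.

Every variable runs over an interval whose length tends to infinity. So for fixed $q$ and $a$, and uniformly for intervals $I\subset[-C,C]$,
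\begin{equation}\label{weak}
\sum_{\substack{k\equiv a\ (q)\\k/M\in I}}g_i(k)\longrightarrow\frac1q\prod_{p^h\|q}D_{i,h}(a)\int_I\varrho_i(u)\,du,\qquad\varrho_i(u)=\frac{w_i(u)}{m_i}|u|^{1/m_i-1}.
\end{equation}
Here $q$ is assumed divisible by all primes up to $D$. The densities $D_{i,h}$ are those of Lemma \ref{local}, formed with $\mu^\flat_{m_i}$ for $p\le D$ and with $\mu_{m_i}$ for $p>D$.

\emph{Smoothing.} Let $F\ge0$ be smooth and supported in $\|\Bt\|\le2$. Let $\psi=\prod\psi_p$ be the periodic function which detects primitivity at the primes $p\le D$ and membership of the $\Omega_p$. We evaluate
\[\Sigma(g_1,\dots,g_s)=M^r\sum_\Bt F(\Bt/M)\psi(\Bt)\prod_ig_i(\ell_i(\Bt))\]
by averaging the $g_i$ along short progressions, in the manner of Green's transference argument \cite{Green}. The function $F(\Bt/M)\psi(\Bt)$ is an integral of characters against a measure whose total variation is bounded independently of $M$. Hence Lemma \ref{holder} bounds $\Sigma$, up to a constant.

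Let $R$ be a large integer and put $q=R!$. Let $K$ be the uniform probability measure on the multiples of $q$ in $[0,M/R^2)$. We have $|\widehat K|\le1$. If $\fq\le R$, then $\|q\theta\|\le qR/M$, and so $\widehat K(\theta)=1+O(1/R)$. By \eqref{tight},
\[\lim_{R\to\infty}\limsup_{M\to\infty}M\int|\widehat g_i(1-\widehat K)|^{P_i}=0.\]
Replacing the $g_i$ by $g_i*K$ one at a time therefore changes $\Sigma$ by an amount which vanishes in the same iterated limit.

By \eqref{weak}, for fixed $R$ and uniformly for $|k|\le(C-1)M$,
\[M(g_i*K)(k)=\varrho_{i,R}(k/M)\prod_{p^h\|q}D_{i,h}(k)+o(1),\qquad\varrho_{i,R}(u)=R^2\int_{u-R^{-2}}^u\varrho_i(v)\,dv.\]
As $s-r=n+1$, the smoothed sum is a Riemann sum. It converges as $M\to\infty$ to
\[\int_{\bR^{n+1}}F\prod_i\varrho_{i,R}\circ\ell_i\ \cdot\prod_{p^h\|q}\int_{\bZ_p^{n+1}}\psi_p\prod_iD_{i,h}\circ\ell_i.\]
By Lemma \ref{local}, the factors with $p>D$ have product $1+O(1/D)$. For the others we use dominated convergence as $R\to\infty$, which is justified by Lemma \ref{local} and the bound $\varrho_{i,R}(u)\ll|u|^{1/m_i-1}$. Thus the upper and lower limits of $\Sigma(g_1,\dots,g_s)$ are both
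\[\big(1+O(1/D)\big)\int_{\bR^{n+1}}F\prod_i\varrho_i\circ\ell_i\ \cdot\prod_{p\le D}(1-1/p)^b\sigma_p.\]

Finally let $F\prod w_i\circ\ell_i$ approximate, from above and below, the indicator function of the part of the unit ball lying over $\Omega_\infty$. Letting $D\to\infty$ proves the proposition. The argument applies to any sequence of permitted boxes, which gives the uniformity.
\end{proof}

\subsection{Summation over boxes}

\begin{proof}[Proof of Theorem \ref{MT2}]
For a box $\B$ put
\[M^+=\Big(T\prod_{i}\prod_{j<m_i}Z_{ij}^{j/m_i-1}\Big)^{1/\chi},\qquad M^-=e^{-b\eta/\chi}M^+.\]
By \eqref{height}, the number of our vectors $\Bt$ which belong to $\B$ and satisfy $H(\Bt)\le T$ lies between $N(\B,M^-)$ and $N(\B,M^+)$. Moreover
\[V(\B,M^\pm)=T\eta^b(1+O(\eta)).\]

Write $Z_{ij}=T^{u_{ij}}$ for $j<m_i$. A box can contribute only if all $Z_{im_i}\gg1$, and then $(u_{ij})$ satisfies \eqref{polytope} up to $O(1/\log T)$. Fix a small $\xi>0$. Call a box \emph{interior} if all the inequalities \eqref{polytope} hold with a margin of at least $\xi$. The number of interior boxes is
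\[\big(\vol\mathcal P+O(\xi)+o(1)\big)(\eta^{-1}\log T)^b,\]
and Proposition \ref{box} applies to all of them, with $\gamma$ depending only on $\xi$ and $\fX$.

There are $O((\xi+o(1))(\log T)^b)$ other contributing boxes. By Lemma \ref{upper}, each contributes
\[\ll T\prod_{i:\,m_i=2}\big(1+Z_{i1}^{-\delta/4}(\log T)^{1/4}\big).\]
Expand the product, and note that the sum of $Z_{i1}^{-\delta/4}$ over $Z_{i1}$ converges. These boxes therefore contribute
\[\ll(\xi+o(1))T(\log T)^b+T(\log T)^{b-3/4}.\]
We let $T\to\infty$, then $\xi\to0$, and then $\eta\to0$. Each rational point has two primitive representatives, so we obtain the constant \eqref{const}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thin}]
By \cite[Theorem 3.6.2]{Serre}, for a thin set there are $\lambda<1$ and infinitely many primes $p$ such that its reduction modulo $p$ has at most $\lambda p^n$ elements. The integrand of $\sigma_p$ equals $1$ where no $\ell_i$ vanishes modulo $p$. The remaining vectors contribute $O(1/p)$, as in the proof of Lemma \ref{local}. So the set $\Omega_p$ of points reducing into that of the thin set carries a proportion at most $\lambda+O(1/p)$ of $\sigma_p$. Apply Theorem \ref{MT2} with arbitrarily many such primes.
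\end{proof}

\section*{Appendix: An obstacle in dimension one}

One might expect the remaining Fano curves to be easier than the stacks treated above. We explain why even the bound $N(T)\ll T^{1+\ep}$ for multiplicities $(2,3,3)$ would have a strong consequence.

Suppose that three coprime square-full numbers up to $B$ sum to zero with suitable signs. Write them as $a_i^2y_i^3$, labelled so that $y_1$ is the least of the $y_i$. They define a point of the $(2,3,3)$ curve, for which $\chi=1/6$. We have $\phi_2(a_1^2y_1^3)\le y_1$ and $\phi_3(a_i^2y_i^3)\le a_i\le B^{1/2}y_i^{-3/2}$. The height of the point is therefore at most
\[B^{1/6}y_1^{1/2}(a_2a_3)^{1/3}\le B^{1/2}\Big(\frac{y_1}{y_2y_3}\Big)^{1/2}\le B^{1/2}.\]
There would thus be $O(B^{1/2+\ep})$ such triples. This is the exponent conjectured by Browning and Van Valckenborgh \cite{BVV}, whereas the recent bound of Heath-Brown \cite{HB2} has an exponent only slightly below $3/5$.

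\end{document}
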